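\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,text={160mm,247mm},centering]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\V}{\mathbb{V}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Pm}{\mathcal{P}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\fund}{\mathrm{F}}
\newcommand{\bound}{\mathrm{B}}
\newcommand{\cmb}[1]{{\langle #1\rangle}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\su}{\mathfrak{su}}
\DeclareMathOperator{\im}{im}

\title{Fusion from a single exchange relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the fusion theorem of Beisert, de Leeuw and Nag,
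which yields the bound state R-matrices of the one-dimensional Hubbard model
and of AdS/CFT worldsheet scattering.
One exchange relation, used in two ways, shows that scattering
passes to the space of composite states and that it obeys the Yang--Baxter equation there.
All combinations of fundamental and composite particles are treated at once,
and nothing is assumed about the Jordan form of the singular R-matrix.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In an integrable model, the interaction of many particles is assembled
from a two-particle R-matrix.
At special values of the spectral parameters this matrix loses rank,
and two particles can combine into one.
Fusion \cite{Karowski,KRS} expresses the R-matrices of such composite particles
in terms of the original one.
In the Heisenberg chain, for instance, it leads from spin $\frac12$ to spin $1$.

The customary formulas require the singular R-matrix to be proportional to a projector;
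see \cite{LFHP} for a recent account.
This fails for the R-matrix with centrally extended $\su(2|2)$ symmetry \cite{Beisert05},
which governs AdS/CFT worldsheet scattering
and is equivalent to Shastry's R-matrix for the Hubbard model \cite{Shastry,Beisert06,MM}.
Arutyunov and Frolov \cite{AF} pointed out that the bound states of this model
form the quotient by the kernel of the R-matrix,
and asked for a fusion procedure on that quotient.
Beisert, de Leeuw and Nag \cite{BLN} supplied one,
valid for general R-matrices.
It was later adapted to boundaries \cite{NP}.

The proof in \cite{BLN} starts from a decomposition $\R=\E\Hm\F$
with $\F\E=1$ and $\Hm$ invertible,
which excludes R-matrices with a nilpotent part.
Each relation is then verified by its own calculation:
a factor of $\Hm$ is inserted, and the intermediate products $\E\F$ are removed one by one.
The most economical general treatment known to us is that of
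Poulain d'Andecy \cite{PdA} (see also \cite{PdAnotes}),
written for R-matrices of difference form.
It has two separate parts.
The Yang--Baxter equation for products of R-matrices
is proved by a nested induction \cite[Theorem 3.1]{PdA},
and afterwards these products are shown to have invariant subspaces.

In this note we obtain both parts from one identity,
the exchange relation \eqref{eq:exchange}.
Applied once, it says that scattering preserves the kernel of the singular R-matrix.
Applied to each factor of a product in turn, it is the Yang--Baxter equation for products.
No decomposition of $\R$ is needed, no products have to be rearranged by induction,
and the eight Yang--Baxter equations need not be distinguished.
The ingredients are classical.
The exchange relation is the `train argument'
by which RTT-relations are derived \cite{Faddeev},
the use of invariant subspaces goes back to \cite{KRS},
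and our last step imitates the derivation of the braid relation
from naturality in a braided category \cite{JS}.
Our contribution is to reduce the theorem to this one identity.

Section~\ref{sec:fusion} states the theorem and contains its entire proof.
Section~\ref{sec:further} applies the same argument to symmetries,
complementary fusion and monodromy matrices.
Sections~\ref{sec:XXX} and~\ref{sec:Hubbard} illustrate it
with the XXX chain and the Hubbard model,
including the nilpotent singlet excluded from the procedure of \cite{BLN}.

\section{Fusion}
\label{sec:fusion}

Let $\V^\fund$ be a vector space of dimension $n$,
and let $\R(u_1,u_2)$ be a family of operators on $\V^\fund\otimes\V^\fund$.
A label $k$ stands for a copy of $\V^\fund$ together with a parameter $u_k$,
and $\R_{ij}$ is $\R(u_i,u_j)$ acting on the copies $i$ and $j$.%
\footnote{The spaces may be $\mathbb{Z}_2$-graded.
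In that case tensor products are graded, the maps $\R$, $\E$, $\F$ are even,
and traces are supertraces.}
We assume the Yang--Baxter equation and the involution property,
\begin{equation}\label{eq:YBE}
\R_{12}\R_{13}\R_{23}=\R_{23}\R_{13}\R_{12},
\qquad
\R_{12}\R_{21}=\sigma_{12}\,1,
\end{equation}
where $\sigma_{12}=\sigma(u_1,u_2)$ is a scalar which is allowed to vanish.

\subsection{Singularities}

A composite particle $\cmb{12}$ is a pair $(u_1,u_2)$ at which $\R$ has rank $m<n^2$.
Its states form a space $\V^\bound$ of dimension $m$.
For each such pair, choose a fusion matrix
$\F:\V^\fund\otimes\V^\fund\to\V^\bound$
and an embedding matrix
$\E:\V^\bound\to\V^\fund\otimes\V^\fund$ with
\begin{equation}\label{eq:EF}
\ker\F=\ker\R(u_1,u_2),
\qquad
\F\E=1.
\end{equation}
Such matrices always exist:
take the projection onto the quotient by the kernel, and any right inverse of it.
The matrices of \cite{BLN} are a special case,
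because in $\R=\E\Hm\F$ the factor $\E\Hm$ is injective.

If $\R$ has a pole at $(u_1,u_2)$, we take $\R_{12}$ to be
its leading Laurent coefficient along a curve through that point.
This coefficient inherits the Yang--Baxter equation
for the triples $(1,2,k)$ and $(k,1,2)$
whenever the other two factors are regular.
These are the only relations involving $\R_{12}$ that the proof will use.

\subsection{Procedure}

\paragraph{Products of R-matrices.}
Let $a=(i_1,\ldots,i_p)$ and $b=(k_1,\ldots,k_q)$ be disjoint lists of distinct labels.
We write $ab$ for their concatenation.
For single labels $k$ and $i$, put
\begin{equation}\label{eq:row}
\Sm_{a,k}=\R_{i_1k}\cdots\R_{i_pk},
\qquad
\Sm_{i,b}=\R_{ik_q}\cdots\R_{ik_1},
\end{equation}
and define the scattering of the two lists by
\begin{equation}\label{eq:S}
\Sm_{a,b}=\Sm_{a,k_q}\cdots\Sm_{a,k_1}=\Sm_{i_1,b}\cdots\Sm_{i_p,b}.
\end{equation}
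The two expressions agree, since factors sharing a label
occur in the same order in both, and all other factors commute.

\paragraph{Fused R-matrices.}
We regard a particle as a list $a$.
A fundamental particle has length one and $\E_a=\F_a=1$.
A composite particle has length two, and $\E_a$, $\F_a$ are as in \eqref{eq:EF}.
For any two particles, set
\begin{equation}\label{eq:fused}
\R_{a,b}:=\F_a\F_b\,\Sm_{a,b}\,\E_a\E_b.
\end{equation}
Besides $\R$ itself, this formula comprises the three fused R-matrices of \cite{BLN},
\begin{align}
\R_{\cmb{12},3}&=\F_\cmb{12}\,\R_{13}\R_{23}\,\E_\cmb{12},
\nonumber\\
\R_{1,\cmb{23}}&=\F_\cmb{23}\,\R_{13}\R_{12}\,\E_\cmb{23},
\nonumber\\
\R_{\cmb{12},\cmb{34}}&=
\F_\cmb{12}\F_\cmb{34}\,\R_{14}\R_{24}\R_{13}\R_{23}\,\E_\cmb{12}\E_\cmb{34}.
\end{align}

\paragraph{Theorem.}
\emph{Assume \eqref{eq:YBE} and \eqref{eq:EF}.
The matrices \eqref{eq:fused} do not depend on the choice of $\E$.
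For any particles $a,b,c$, each of them fundamental or composite,}
\begin{equation}\label{eq:theorem}
\R_{a,b}\R_{b,a}=\prod_{i\in a,\;k\in b}\sigma_{ik}\;1,
\qquad
\R_{a,b}\R_{a,c}\R_{b,c}=\R_{b,c}\R_{a,c}\R_{a,b}.
\end{equation}

\subsection{Relations}
\label{sec:relations}

\paragraph{Exchange relation.}
Suppose that $i$ stands immediately to the left of $j$ in a list $a$,
and let $a'$ be the list with these two labels exchanged.
Then, for every list $c$ disjoint from $a$,
\begin{equation}\label{eq:exchange}
\R_{ij}\,\Sm_{a,c}=\Sm_{a',c}\,\R_{ij},
\qquad
\R_{ij}\,\Sm_{c,a}=\Sm_{c,a'}\,\R_{ij}.
\end{equation}
Indeed, if $c$ is a single label $k$, then $i$ and $j$ enter the two products
only through the adjacent factors $\R_{ik}\R_{jk}$ and $\R_{kj}\R_{ki}$, respectively.
By \eqref{eq:YBE}, moving $\R_{ij}$ past either pair reverses it,
and $\R_{ij}$ commutes with the remaining factors.
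For general $c$, multiply over $k\in c$ as in \eqref{eq:S}.

\paragraph{Passing to composite states.}
For a composite particle $a=(1,2)$, the first relation in \eqref{eq:exchange}
shows that $\Sm_{a,b}$ preserves $\ker\R_{12}=\ker\F_a$.
The image of $1-\E_a\F_a$ lies in this kernel,
so $\F_a\Sm_{a,b}=\F_a\Sm_{a,b}\E_a\F_a$.
The second relation gives the same for $b$,
and for a fundamental particle there is nothing to show.
Hence
\begin{equation}\label{eq:pass}
\F_a\F_b\,\Sm_{a,b}=\R_{a,b}\,\F_a\F_b.
\end{equation}
As $\F_a\F_b$ is surjective, this determines $\R_{a,b}$ without reference to $\E$.
It also suffices to prove \eqref{eq:theorem} with $\Sm$ in place of the fused matrices:
multiply the identity for $\Sm$ from the left by the fusion matrices of its particles,
move them to the right by \eqref{eq:pass}, and cancel them.

\paragraph{Involution property.}
By \eqref{eq:row} and \eqref{eq:S}, the factors $\R_{ki}$ of $\Sm_{b,a}$
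come in the reverse order of the factors $\R_{ik}$ of $\Sm_{a,b}$.
The product $\Sm_{a,b}\Sm_{b,a}$ therefore collapses from the middle to $\prod\sigma_{ik}$.

\paragraph{Yang--Baxter equation.}
Read from right to left, the factors of $\Sm_{a,b}$
are exchanges of neighbours which turn the list $ab$ into $ba$:
first $k_1$ moves to the left through $a$, then $k_2$, and so on.
Applying \eqref{eq:exchange} to each of them gives
\begin{equation}\label{eq:SSS}
\Sm_{a,b}\,\Sm_{ab,c}=\Sm_{ba,c}\,\Sm_{a,b}.
\end{equation}
By \eqref{eq:S} we have $\Sm_{ab,c}=\Sm_{a,c}\Sm_{b,c}$ and $\Sm_{ba,c}=\Sm_{b,c}\Sm_{a,c}$.
Thus \eqref{eq:SSS} is the Yang--Baxter equation for $\Sm$,
and the theorem is proved. \hfill$\square$

\section{Further properties}
\label{sec:further}

The argument is not tied to scattering off a third particle.
Let $X_a$ be any operators, indexed by lists, which obey the exchange relation
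\begin{equation}\label{eq:X}
\R_{ij}\,X_a=X_{a'}\,\R_{ij}.
\end{equation}
For particles $a$ and $b$, put $\hat X_a=\F_aX_a\E_a$
and $\hat X_{ab}=\F_a\F_bX_{ab}\E_a\E_b$.
The first use of the exchange relation in Section~\ref{sec:relations} now gives
\begin{equation}\label{eq:Xpass}
\F_aX_a=\hat X_a\F_a,
\qquad
\F_a\F_bX_{ab}=\hat X_{ab}\F_a\F_b.
\end{equation}
The second gives $\Sm_{a,b}X_{ab}=X_{ba}\Sm_{a,b}$, and consequently
\begin{equation}\label{eq:RX}
\R_{a,b}\,\hat X_{ab}=\hat X_{ba}\,\R_{a,b}.
\end{equation}

\subsection{Algebra}
\label{sec:algebra}

Let a Hopf algebra act on the fundamental particles by representations $\rho_k$, with
\begin{equation}
\R_{12}\,(\rho_1\otimes\rho_2)[\Delta(\J)]
=(\rho_1\otimes\rho_2)[\Delta^{\mathrm{op}}(\J)]\,\R_{12}
\end{equation}
for every element $\J$.
Take for $X_a=\rho_a[\J]$ the iterated coproduct of $\J$,
with its legs acting on the labels in the order of the list $a$.
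By coassociativity, any two adjacent legs arise as the coproduct of one leg,
so \eqref{eq:X} holds.
The first relation in \eqref{eq:Xpass} says that $\hat\rho_a=\F_a\rho_a\E_a$
is a quotient of the representation $\rho_a$.
In particular, it is a representation.
Since $\rho_{ab}=(\rho_a\otimes\rho_b)\circ\Delta$, relation \eqref{eq:RX} becomes
\begin{equation}
\R_{a,b}\,(\hat\rho_a\otimes\hat\rho_b)[\Delta(\J)]
=(\hat\rho_a\otimes\hat\rho_b)[\Delta^{\mathrm{op}}(\J)]\,\R_{a,b}.
\end{equation}

\subsection{Auxiliary features}

\paragraph{Repeated fusion.}
Using \eqref{eq:pass} twice, we find
\begin{equation}
\R_{\cmb{12},\cmb{34}}
=\F_\cmb{34}\,\R_{\cmb{12},4}\R_{\cmb{12},3}\,\E_\cmb{34}
=\F_\cmb{12}\,\R_{1,\cmb{34}}\R_{2,\cmb{34}}\,\E_\cmb{12},
\end{equation}
so the two pairs may be fused in either order.
Moreover, the proof never used that different labels carry the same space.
It can therefore be applied again to the extended system,
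producing composites of three or more particles.

\paragraph{Opposite form.}
The map $\I=\R_{12}\E$ is injective and satisfies $\R_{12}=\I\F$,
so it identifies $\V^\bound$ with the image of $\R_{12}$.
The Yang--Baxter equation and \eqref{eq:pass} give
$\R_{23}\R_{13}\,\I\F=\I\F\,\R_{13}\R_{23}=\I\,\R_{\cmb{12},3}\,\F$, that is,
\begin{equation}\label{eq:opposite}
\R_{23}\R_{13}\,\I=\I\,\R_{\cmb{12},3}.
\end{equation}
The fused R-matrix is thus also the restriction of the opposite product to this image,
which is the point of view of \cite{PdA}.
In the setting of \cite{BLN} one has $\I=\E\Hm$,
which explains why conjugation by $\Hm$ reverses the order of the factors.

\subsection{Complementary fusion}

\paragraph{Complementary R-matrix.}
We saw that the products $\Sm$ preserve $\ker\R_{12}$.
All identities among them can therefore be restricted to this kernel,
for any of the composite particles,
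before fusion matrices are applied to the others.
Hence \eqref{eq:theorem} extends to particles with the state space
$\V^{\overline\bound}=\ker\R_{12}$.
If $\overline\E$ is its embedding and $\overline\F\,\overline\E=1$,
the restriction of $\R_{13}\R_{23}$ is $\overline\F\,\R_{13}\R_{23}\,\overline\E$.
This is the complementary R-matrix of \cite{BLN}.

\paragraph{Opposite fusion.}
Suppose that, along a curve through the singular point,
$\R_{12}$ and $\R_{21}$ are regular and $\sigma_{12}$ has a simple zero.
At that point $\R_{12}\R_{21}=0$, so $\im\R_{21}\subset\ker\R_{12}$.
Conversely, differentiate $\R_{21}\R_{12}=\sigma_{12}\,1$ along the curve
and apply the result to $v\in\ker\R_{12}$.
This gives $\R_{21}\dot\R_{12}v=\dot\sigma_{12}v$, so $v\in\im\R_{21}$.
The two spaces coincide, and by \eqref{eq:opposite}
the complementary R-matrix at $(u_1,u_2)$ is equivalent to $\R_{\cmb{21},3}$.

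\subsection{Algebraic Bethe ansatz}

Let $\T_k$ be monodromy matrices with $\R_{12}\T_1\T_2=\T_2\T_1\R_{12}$.
Then $X_a=\T_{i_1}\cdots\T_{i_p}$ obeys \eqref{eq:X}.
Writing $\hat\T_a=\F_aX_a\E_a$, we have $\hat X_{ab}=\hat\T_a\hat\T_b$,
and \eqref{eq:RX} is the fused RTT-relation
\begin{equation}
\R_{a,b}\,\hat\T_a\hat\T_b=\hat\T_b\hat\T_a\,\R_{a,b}.
\end{equation}
The trace of $\T_1\T_2$ is the sum of its traces
on the quotient $\V^\bound$ and on the invariant subspace $\V^{\overline\bound}$.
For the corresponding transfer matrices this means
\begin{equation}
t^\fund(u_1)\,t^\fund(u_2)=t^\bound(u_1,u_2)+t^{\overline\bound}(u_1,u_2).
\end{equation}

\section{The Heisenberg XXX spin chain}
\label{sec:XXX}

Relation \eqref{eq:pass} is also convenient for calculations,
because it does not involve $\E$.
Take $\V^\fund=\mathbb{C}^2$ and $\R_{12}=u_1-u_2+\Pm_{12}$, where $\Pm$ is the permutation.
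The rank drops at $u_1-u_2=s=\pm1$, and there $\F\Pm_{12}=s\F$.
With $v=u_2-u_3$ and $\Pm_{13}\Pm_{23}=\Pm_{12}\Pm_{13}$, we obtain
\begin{equation}
\R_{\cmb{12},3}\,\F
=\F\,(v+s+\Pm_{13})(v+\Pm_{23})
=(v+s)\,\F\,(v+\Pm_{13}+\Pm_{23}).
\end{equation}
In terms of spin operators, $\Pm_{13}+\Pm_{23}=1+2(\vec S_1+\vec S_2)\cdot\vec S_3$.
For $s=-1$ the composite is a singlet, and $\R_{\cmb{12},3}=v^2-1$.
For $s=+1$ it is a triplet with spin $\vec S$, and
$\R_{\cmb{12},3}=(v+1)(v+1+2\vec S\cdot\vec S_3)$.

\section{The Hubbard model}
\label{sec:Hubbard}

The theorem applies to this model without any diagonalization of its R-matrix.
We identify the resulting particles, using known facts about the model,
and compute two amplitudes.

\subsection{The Hubbard model R-matrix}

The space $\V^\fund$ is spanned by two bosons $\phi^1,\phi^2$ and two fermions $\psi^3,\psi^4$.
A fundamental particle has parameters $x^\pm$ and $U$,
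where $x^++1/x^+-x^--1/x^-$ is a fixed coupling constant and $U^2=x^+/x^-$.
We use the R-matrix of \cite{Beisert05} in the normalization of \cite[Sec.~5.1]{BLN}.
Only the following entries are needed:
\begin{align}
\R_{12}\ket{\phi^1\phi^1}&=\ket{\phi^1\phi^1},
\nonumber\\
\R_{12}\ket{\psi^3\psi^3}&=D_{12}\ket{\psi^3\psi^3},
&D_{12}&=\frac{U_2}{U_1}\,\frac{x_1^+-x_2^-}{x_1^--x_2^+},
\nonumber\\
\R_{12}\ket{\phi^1\psi^3}&=G_{12}\ket{\phi^1\psi^3}+\ldots,
&G_{12}&=\frac{1}{U_1}\,\frac{x_1^+-x_2^+}{x_1^--x_2^+},
\nonumber\\
\R_{12}\ket{\phi^2\phi^1}&=f_{12}\ket{\phi^2\phi^1}+\ldots,
&f_{12}&=\frac{x_1^-}{x_1^+}\,\frac{x_1^+-x_2^+}{x_1^--x_2^+}\,
\frac{x_1^+x_2^--1}{x_1^-x_2^--1}.
\end{align}
The term omitted in the third line is a multiple of $\ket{\psi^3\phi^1}$.
Those omitted in the fourth are multiples of $\ket{\phi^1\phi^2}$ and of two-fermion states.

\subsection{Symmetric states}

Consider a generic point with $x_1^+=x_2^-$.
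There $\V^\fund\otimes\V^\fund$ has two irreducible composition factors of dimension $8$,
the symmetric and the antisymmetric short representation \cite{Beisert06}.
The kernel of $\R_{12}$ is a subrepresentation which contains $\ket{\psi^3\psi^3}$
but not $\ket{\phi^1\phi^1}$.
The quotient $\V^\bound$ is therefore the symmetric representation.

Arutyunov and Frolov \cite{AF} found that, up to normalization,
invariance under the algebra determines the R-matrix
of this representation with the fundamental one.
Invariance and the Yang--Baxter equations together
determine the R-matrix of two such representations.
The fused matrices have these properties by the theorem and Section~\ref{sec:algebra},
and they act as $1$ on states made of $\phi^1$ alone.
They are thus the bound state R-matrices of \cite{AF}, up to the choice of basis.

As an example, take the non-zero state $\xi=\F\ket{\phi^1\psi^3}$.
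Since $\F\ket{\psi^3\psi^3}=0$, a single term survives in \eqref{eq:pass}:
\begin{equation}
\R_{\cmb{12},3}\ket{\xi\,\psi^3}
=\F\,\R_{13}\R_{23}\ket{\phi^1\psi^3\psi^3}
=G_{13}D_{23}\ket{\xi\,\psi^3}
=\frac{U_3}{U_1U_2}\,\frac{x_2^+-x_3^-}{x_1^--x_3^+}\,\ket{\xi\,\psi^3}.
\end{equation}
This agrees with the amplitude obtained from normalized eigenvectors in \cite[Sec.~5.2]{BLN}.

\subsection{Singlet state}

At $x_2^\pm=1/x_1^\pm$ we have $U_1U_2=\pm1$,
and the R-matrix has a simple pole whose residue has rank one \cite[Sec.~5.3]{BLN}.
For $U_1U_2=+1$ the residue is nilpotent, so no decomposition $\E\Hm\F$ exists.
Condition \eqref{eq:EF} can still be met, and the theorem covers both signs.

The state $\chi=\F\ket{\phi^2\phi^1}$ is non-zero because $f_{12}$ has a pole,
and hence it spans $\V^\bound$.
On $\ket{\phi^1\phi^1}$ and on states with one boson and one fermion,
the R-matrix is regular, so $\F$ annihilates them.
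Again a single term survives:
\begin{equation}
\R_{\cmb{12},3}\ket{\chi\,\phi^1}
=\F\,\R_{13}\R_{23}\ket{\phi^2\phi^1\phi^1}
=f_{13}\ket{\chi\,\phi^1}.
\end{equation}
The odd generators vanish on the one-dimensional space $\V^\bound$,
and so do the even ones, which are spanned by their anticommutators.
For $U_1U_2=+1$ the representation is therefore trivial.
By Section~\ref{sec:algebra}, $\R_{\cmb{12},3}$ then commutes
with the irreducible fundamental representation, and so
\begin{equation}
\R_{\cmb{12},3}=f_{13}\,1.
\end{equation}
We recover the trivial scattering of the singlet found in \cite{Beisert05},
with the factor that enters Janik's crossing equation \cite{Janik}.

\end{document}
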